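\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}

\title{On the Approximability of Scheduling Chains of Coflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-stage job consists of coflows that must cross a shared $m\times m$ switch
subject to precedence constraints. When every job has one stage, constant-factor
approximations are known. For jobs with up to $\mu$ stages, all known ratios grow
with $m$ or with $\mu$. It has been open whether this growth is necessary in the
basic case where the stages of each job form a \emph{chain}.

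We determine the approximability of this case in terms of $m$. Both the makespan
and the total completion time are NP-hard to approximate within
$c\log m/\log\log m$, for an absolute constant $c>0$. Random delays achieve this
ratio up to a constant factor. For every sufficiently large constant $\mu$, both
objectives are also NP-hard to approximate within $\mu^{c}$. The reduction starts
from a constant-query PCP with low error and encodes the labels of constraints as
delays of jobs.
\end{abstract}

\section{Introduction}

In the \emph{chain coflow scheduling} problem, there is a switch with $m$ input
ports and $m$ output ports, and a set $J$ of jobs. A \emph{packet} is to be sent
from a specified input port to a specified output port, and a \emph{coflow} is a
nonempty collection of packets. Each job is a sequence of at most $\mu$ coflows,
called its \emph{stages}. A schedule assigns every packet a slot in
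$\{1,2,\dots\}$. No port may be used twice in a slot, and all packets of a stage
must be sent before any packet of the next stage of the same job. The completion
time $C_j$ of job $j$ is the slot of its last packet. The usual objectives are the
makespan $\max_j C_j$ and the total weighted completion time $\sum_j w_jC_j$.
Throughout, packets are listed explicitly in the input, logarithms without a base
are natural, and $m\ge16$.

Coflows were introduced by Chowdhury and Stoica~\cite{CS12} to model the
communication phases of data-parallel computations. Approximation algorithms for
multi-stage jobs allow the stages of a job to form any directed acyclic graph.
Tian, Tian, Dai and Wang~\cite{TTDW18} gave an $O(m)$-approximation for weighted
completion time. Shafiee and Ghaderi~\cite{SG20} obtained
$O(\mu\log m/\log\log m)$ for both objectives, and Chen~\cite{Che22} obtained
$O(\mu)$. For chains, the random-delay method used in~\cite{SG20} loses only
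$O(\log m/\log\log m)$; see Appendix~\ref{app:alg}.

For chains, the lower bounds we are aware of are constants inherited from special
cases, such as the factor $2-\varepsilon$ for weighted completion time with one
stage~\cite{SS13}. These leave room for a constant-factor approximation. Chains
are a natural place to look for one, since a single chain can be scheduled
optimally in polynomial time~\cite{SG20} and all the difficulty comes from
contention between jobs. We show that this contention already forces the loss
incurred by random delays.

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $c>0$ such that the following hold for chain coflow
scheduling, both for the makespan and for the total completion time with unit
weights.
\begin{enumerate}
\item[(i)] It is NP-hard to approximate the optimum within $c\log m/\log\log m$.
\item[(ii)] For every sufficiently large constant $\mu$, it is NP-hard to
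approximate the optimum within $\mu^{c}$ when each job has at most $\mu$ stages.
\end{enumerate}
\end{theorem}

Part (i) matches the upper bound up to a constant factor. Part (ii) shows that the
$O(\mu)$ ratio cannot be made subpolynomial in $\mu$. Both parts apply to trees
and general dependency graphs, which include chains, but we do not claim that
they are tight there.

\subsection{Our Techniques}

Suppose that all jobs have $L$ stages and finish by time $BL$. Most stages are
then completed within $O(B)$ time. By averaging, there is an interval of length
$O(B)$ in which an $\Omega(1/B)$ fraction of the jobs each carry out a whole
stage. We call this collection of stages a \emph{snapshot}. The snapshot cannot
occur if too many of its stages need a common port. Our aim is to add enough
ports to rule out every snapshot when a given constraint system is far from
satisfiable, while keeping a schedule of length $O(L)$ when it is satisfiable.

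Each job represents a constraint. In the intended schedule it waits for a time
that encodes a satisfying assignment of that constraint, and then advances by one
stage per round. We let a family of stages share a port only if their constraints
have a common variable, and no choice of assignments agreeing on this variable
brings three of the stages into the same round. The satisfiable case is then
immediate.

The difficulty is that a snapshot does not reveal the delays. A stage index is
compatible with every assignment of its constraint, each at a different time.
Different variables could therefore explain the same job by different
assignments. To prevent this, we make one copy of each constraint for each of
many primes $\lambda$, and encode its $a$-th assignment by the delay $\lambda a$.
Any time difference can be produced by at most one of these primes. This has two
consequences: each variable has only a short list of popular explanations, and
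almost every job that is explained at all of its variables is explained by a
single assignment.

Finally, we cannot afford a port for every admissible family. We use only
families contained in a three-wise independent sample of jobs. The number of
ports is then $n^{O(1)}B^{O(B)}$ for a formula of size $n$, which is polynomial
for $B$ up to $\log n/\log\log n$.

\subsection{Relevant Related Work}

For single-stage coflows, Qiu, Stein and Zhong~\cite{QSZ15} gave a
constant-factor approximation for weighted completion time. Rohwedder and
Schnaars~\cite{RS25} reached the factor $3.415$; see also the later work of
Cherniavskii et al.~\cite{CFK26}.

If every coflow is one packet, a job with a general dependency graph is an
instance of unique-machine precedence scheduling, whose inapproximability is
studied by Guruswami, Ren and Tang~\cite{GRT26}. Chains of one-packet coflows form
a job shop with unit operations. Our reduction uses many packets per stage and
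gives no lower bound for that problem. For non-preemptive job shops, Mastrolilli
and Svensson~\cite{MS11} proved nearly logarithmic hardness by building on the
instances of Feige and Scheideler~\cite{FS02}. Those instances rely on long
operations that cannot be interrupted, and coflows have no such operations.

Random delays go back to Leighton, Maggs and Rao~\cite{LMR94} and to Shmoys, Stein
and Wein~\cite{SSW94}. Ghaffari~\cite{Gha15} showed that running many distributed
algorithms together can take
$\Omega(\text{congestion}+\text{dilation}\cdot\log N/\log\log N)$ rounds on an
$N$-node network. His instance also consists of chains of parallel transmissions,
and the averaging step in our proof is in the spirit of his. His bound concerns
the existence of short schedules. Appendix~\ref{app:dist} gives a hardness of
approximation counterpart.

Creating one resource for every small set of mutually incompatible jobs is an
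idea from the vector scheduling lower bound of Chekuri and Khanna~\cite{CK04},
which was strengthened by Sandeep~\cite{San21}. We also use two standard devices:
a Johnson-type bound on list size, and decoding short lists by a random choice.

\section{Constraint Systems with Low Error}\label{sec:pcp}

A \emph{$k$-ary constraint system} has a set $V$ of variables over an alphabet
$\Sigma$ and a multiset $U$ of constraints. Each constraint specifies $k$ distinct
variables and the assignments to them that satisfy it. We write $v\in u$ if $v$ is
a variable of $u$.

We use the PCP theorem of Raz and Safra~\cite{RS97} and Arora and
Sudan~\cite{AS03}, in the range established by Dinur, Fischer, Kindler, Raz and
Safra~\cite{DFKRS11}; see also the account in~\cite[Section~1]{DHK15}.

\begin{theorem}[\cite{RS97,AS03,DFKRS11}]\label{thm:pcp}
There are absolute constants $k$ and $c_0$ with the following property. Given a
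3CNF formula $\varphi$ of size $n$ and a number
$\delta\in[2^{-\sqrt{\log n}},1/2]$, one can construct in time $n^{O(1)}$ a
$k$-ary constraint system with $|\Sigma|\le\delta^{-c_0}$. If $\varphi$ is
satisfiable, some assignment satisfies all constraints. Otherwise, every
assignment satisfies at most a $\delta$ fraction of them.
\end{theorem}

We need only $\delta\ge(\log n)^{-O(1)}$. Constraints on fewer than $k$ variables
are padded with dummy variables, and variables that occur in no constraint are
discarded.

Our lower bound also holds against \emph{fractional} schedules. In these, packets
are divisible and are sent in continuous time, every port has rate one, and a
stage starts only after the previous stage of its job is complete. An ordinary
schedule is a fractional one, with slot $i$ read as the interval $(i-1,i]$.

\begin{theorem}\label{thm:gap}
There is an absolute constant $c_1$ with the following property. Given a 3CNF
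formula $\varphi$ of sufficiently large size $n$ and an integer
$2\le B\le\log n/\log\log n$, one can construct in time $n^{O(1)}$ a chain coflow
instance in which $m\le n^{c_1}$ and every job has the same number
$L\le B^{c_1}$ of stages, such that:
\begin{enumerate}
\item[(a)] if $\varphi$ is satisfiable, there is a schedule of makespan at most
$4L$;
\item[(b)] otherwise, in every fractional schedule more than half of the jobs
finish after time $BL$.
\end{enumerate}
\end{theorem}

The main result follows by choosing $B$ in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), the optimal makespan is at most $4L$ and the optimal total completion
time is at most $4L|J|$. In case (b), they exceed $BL$ and $BL|J|/2$. A
$(B/8)$-approximation for either objective therefore decides whether $\varphi$ is
satisfiable.

For (i), take $B=\lfloor\log n/\log\log n\rfloor$. Since $m\le n^{c_1}$, we have
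$B=\Omega(\log m/\log\log m)$. For (ii), take $B=\lfloor\mu^{1/c_1}\rfloor$. Then
$L\le\mu$, and $B/8\ge\mu^{1/(2c_1)}$ when $\mu$ is large.
\end{proof}

\section{Signatures and Safe Families}\label{sec:construction}

We now build the instance of Theorem~\ref{thm:gap}. With $k$ from
Theorem~\ref{thm:pcp}, set
\[
\alpha=\frac1{4B},\qquad t=128kB^2,\qquad \ell=2t^6,\qquad
\delta=\frac{\alpha}{4\ell^k}.
\]
Since $1/\delta=B^{O(1)}$ and $B\le\log n$, Theorem~\ref{thm:pcp} applies to
$\varphi$ and $\delta$ when $n$ is large. Let $(V,\Sigma,U)$ be the resulting
system, and set
\[
R=|\Sigma|^k,\qquad Q=R+16Bk^2\ell^2 .
\]
Let $\Lambda$ consist of the $Q$ smallest primes greater than $R$, and let
$L=R\cdot\max\Lambda$. We have $\max\Lambda\le(R+Q)^2$, so $R$, $Q$ and $L$ are
all $B^{O(1)}$. The primes are used only through the following fact.

\begin{claim}\label{clm:primes}
For every integer $d\ne0$, at most one $\lambda\in\Lambda$ satisfies
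$d=\lambda e$ for an integer $e$ with $|e|<R$.
\end{claim}

\begin{proof}
If $\lambda e=\lambda'e'\ne0$ with $\lambda\ne\lambda'$, then $\lambda$ divides
$e'$. This is impossible when $0<|e'|<R<\lambda$.
\end{proof}

\paragraph{Jobs.}
The job set is $J=U\times\Lambda$, and each job has stages $1,\dots,L$. For a
variable $v$, let $J_v=\{(u,\lambda)\in J: v\in u\}$. Then $|J_v|\ge Q$ and
$\sum_v|J_v|=k|J|$.

Number the satisfying assignments of each constraint $u$ by distinct integers in
$\{0,\dots,R-1\}$, and call these integers the \emph{labels} of $u$. For a label
$a$ of $u$ and $v\in u$, let $a|_v\in\Sigma$ be the value that the corresponding
assignment gives to $v$.

\begin{definition}[Signature]
For a job $j=(u,\lambda)\in J_v$ and a stage $s$, the signature of $(j,s)$ at $v$
is
\[
\Sig_v(j,s)=\{(s+\lambda a,\ a|_v): a\text{ is a label of }u\}
\subseteq\mathbb Z\times\Sigma .
\]
The two coordinates of a pair in $\mathbb Z\times\Sigma$ are called its
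\emph{time} and its \emph{value}.
\end{definition}

Thus the signature lists, for each label, the round in which the stage is meant to
run and the value that $v$ would receive.

\begin{definition}[Safe family]
A family $\{(j,s_j):j\in F\}$ with $F\subseteq J_v$ is \emph{safe at $v$} if no
pair belongs to $\Sig_v(j,s_j)$ for three different jobs $j\in F$.
\end{definition}

\paragraph{Samples.}
For each variable $v$, choose a prime $q_v$ with $|J_v|\le q_v\le2|J_v|$, and
identify $J_v$ with a subset of $\F_{q_v}$. For each polynomial $f$ of degree at
most two over $\F_{q_v}$, define
\[
S_{v,f}=\{f(0),f(1),\dots,f(t-1)\}\cap J_v .
\]
The evaluation points are distinct because $t\le Q\le q_v$.

\paragraph{Links.}
A \emph{link} consists of an input port and an output port that belong to no other
link. Every packet goes from the input to the output of one link. There are two
kinds of links.
\begin{itemize}
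\item Each job has a \emph{private link}, on which each of its stages has one
packet.
\item Consider every variable $v$, every sample $S_{v,f}$, every subset
$F\subseteq S_{v,f}$ of size $4B$, and every choice of stages
$(s_j)_{j\in F}\in\{1,\dots,L\}^F$. If $\{(j,s_j):j\in F\}$ is safe at $v$, create
a \emph{shared link} whose \emph{members} are these $4B$ stages. Each member has
one packet on the link.
\end{itemize}
There are no other packets. The number of links satisfies
\begin{equation}\label{eq:size}
m\le|J|+|V|\,(2|J|)^3\,(tL)^{4B}\le n^{O(1)}B^{O(B)}\le n^{O(1)},
\end{equation}
where the last step uses $B\le\log n/\log\log n$. Safety is tested by listing
$4B$ signatures, each of size at most $R$. Hence the instance can be written down
in time $n^{O(1)}$.

\begin{definition}[Snapshot]
A snapshot is a set $A\subseteq J$ with $|A|\ge\alpha|J|$, together with one stage
$s_j$ of each job $j\in A$. It \emph{contains} a shared link if every member of
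the link is one of these stages.
\end{definition}

\subsection{Roadmap of the Proof}

Three statements about this instance give Theorem~\ref{thm:gap}. The first handles
satisfiable formulas and is proved in Section~\ref{sec:yes}.

\begin{theorem}\label{thm:yes}
If $\varphi$ is satisfiable, there is a schedule of makespan at most $4L$.
\end{theorem}

The second, proved in Section~\ref{sec:snapshot}, extracts a snapshot from a short
schedule.

\begin{theorem}\label{thm:snapshot}
If at least half of the jobs finish by time $BL$ in a fractional schedule, there
is a snapshot whose stages are all sent entirely within one interval of length
$2B+1$.
\end{theorem}

The third is the main step and is proved in Section~\ref{sec:no}.

\begin{theorem}\label{thm:no}
If $\varphi$ is unsatisfiable, every snapshot contains a shared link.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have shown that $L=B^{O(1)}$, and \eqref{eq:size} bounds $m$. Part (a) is
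Theorem~\ref{thm:yes}. Suppose that (b) fails. Theorem~\ref{thm:snapshot} gives a
snapshot sent within an interval of length $2B+1$. By Theorem~\ref{thm:no}, this
snapshot contains a shared link. That link carries $4B>2B+1$ packets within the
interval, which exceeds its capacity.
\end{proof}

\section{Scheduling Satisfiable Instances}\label{sec:yes}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
Let $\sigma:V\to\Sigma$ satisfy every constraint, and let $a_u$ be the label that
it induces on $u$. Put all packets of stage $s$ of job $(u,\lambda)$ in
\emph{round} $s+\lambda a_u$. The stages of a job occupy increasing rounds, and
all rounds lie in $\{1,\dots,2L\}$.

A private link receives at most one packet per round. Consider a shared link
created for the variable $v$. If its member $(j,s_j)$ is put in round $r$, then
$(r,\sigma(v))\in\Sig_v(j,s_j)$. By safety, this holds for at most two members.
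So every link receives at most two packets per round. Different links have
disjoint ports, and hence each round can be carried out in two slots.
\end{proof}

\section{From Short Schedules to Snapshots}\label{sec:snapshot}

\begin{proof}[Proof of Theorem~\ref{thm:snapshot}]
Consider a job that finishes by time $BL$. Let $e_s$ be the completion time of its
stage $s$, and let $e_0=0$. Stage $s$ is sent within $(e_{s-1},e_s]$. Since it has
a packet on the private link, $e_s-e_{s-1}\ge1$. The numbers $\lceil e_s\rceil$
for $1\le s\le L$ are therefore distinct elements of $\{1,\dots,BL\}$.

Call stage $s$ \emph{short} if $e_s-e_{s-1}\le2B$. These differences sum to at
most $BL$, so at least $L/2$ stages of the job are short.

Now count the pairs $(j,\tau)$, with $\tau\in\{1,\dots,BL\}$, such that job $j$
finishes by time $BL$ and has a short stage with $\lceil e_s\rceil=\tau$. There
are at least $|J|L/4$ of them. Some $\tau$ thus occurs with at least
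$|J|/(4B)=\alpha|J|$ jobs. Their corresponding short stages form a snapshot, and
each is sent within $(\tau-1-2B,\tau]$.
\end{proof}

\section{Finding a Shared Link in a Snapshot}\label{sec:no}

It remains to prove Theorem~\ref{thm:no}. Assume that $\varphi$ is unsatisfiable,
and fix a snapshot $(A,(s_j)_{j\in A})$. For $j\in A\cap J_v$, abbreviate
$\Sig_v(j,s_j)$ to $\Sig_v(j)$.

\paragraph{Sketch of the Proof.}
At each variable we list the pairs that occur in many signatures. The lengths of
these lists are bounded independently of the alphabet. A job whose signatures meet
the lists at all of its variables usually yields a satisfying label from the
lists, so such jobs are rare. Hence at some variable many jobs avoid the list
altogether. A random sample of those jobs is safe with positive probability.

\subsection{Popular Pairs}

For a variable $v$ and a pair $\pi\in\mathbb Z\times\Sigma$, let
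\[
p_v(\pi)=\frac{|\{j\in A\cap J_v:\pi\in\Sig_v(j)\}|}{|J_v|},
\qquad
\cL_v=\{\pi:p_v(\pi)\ge t^{-3}\}.
\]

\begin{lemma}\label{lem:list}
For every variable $v$, we have $\sum_\pi p_v(\pi)^2\le2$ and $|\cL_v|\le\ell$.
\end{lemma}

\begin{proof}
Let $j=(u,\lambda)$ and $j'=(u',\lambda')$ belong to $A\cap J_v$, and suppose that
their signatures share two distinct pairs. Within a signature, the time determines
the label and hence the value. The two pairs therefore have different times. Their
difference equals both $\lambda e$ and $\lambda'e'$ for some integers with
$|e|,|e'|<R$. By Claim~\ref{clm:primes}, $\lambda=\lambda'$.

So two signatures share at most one pair if their primes differ, and at most $R$
pairs in any case. Two independent uniform elements of $J_v$ have the same prime
with probability $1/Q$. Consequently,
\[
\sum_\pi p_v(\pi)^2
=\frac1{|J_v|^2}\sum_{j,j'\in A\cap J_v}|\Sig_v(j)\cap\Sig_v(j')|
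\le1+\frac RQ\le2 .
\]
Each pair in $\cL_v$ contributes at least $t^{-6}$ to this sum, which gives
$|\cL_v|\le2t^6=\ell$.
\end{proof}

\subsection{Decoding the Lists}

Say that $j\in A\cap J_v$ is \emph{explained at $v$} if $\Sig_v(j)$ meets $\cL_v$.
Let $W_v$ be the set of jobs in $A\cap J_v$ that are not explained at $v$.

\begin{lemma}\label{lem:decode}
Some variable $v$ satisfies $|W_v|\ge|J_v|/(8kB)$.
\end{lemma}

\begin{proof}
Call a constraint $u$ \emph{decodable} if it has a label $a$ such that, for every
$v\in u$, some pair in $\cL_v$ has value $a|_v$. Independently for each variable
$v$, assign to $v$ the value of a uniformly random pair in $\cL_v$, or an
arbitrary value if $\cL_v$ is empty. By Lemma~\ref{lem:list}, each decodable
constraint is satisfied with probability at least $\ell^{-k}$. No assignment
satisfies more than a $\delta$ fraction of the constraints. Hence the fraction of
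decodable constraints is at most $\ell^k\delta=\alpha/4$.

For a constraint $u$, let $T_u$ be the set of times occurring in
$\bigcup_{v\in u}\cL_v$. Then $|T_u|\le k\ell$. Call a job $(u,\lambda)$
\emph{ambiguous} if two distinct elements of $T_u$ differ by $\lambda e$ for an
integer $e$ with $|e|<R$. By Claim~\ref{clm:primes}, any two distinct elements of
$T_u$ have this property for at most one $\lambda$. The fraction of ambiguous jobs
is thus at most $k^2\ell^2/Q\le\alpha/4$.

Suppose that $j=(u,\lambda)\in A$ is not ambiguous and is explained at every
$v\in u$. For each $v\in u$, there is a label $a_v$ of $u$ with
\[
(s_j+\lambda a_v,\ a_v|_v)\in\cL_v .
\]
The times of these pairs lie in $T_u$, and their differences have the form
$\lambda(a_v-a_{v'})$ with $|a_v-a_{v'}|<R$. Since $j$ is not ambiguous, all the
labels $a_v$ coincide. This common label shows that $u$ is decodable.

It follows that at most $\alpha|J|/2$ jobs of $A$ are explained at all of their
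variables. Every other job of $A$ belongs to some $W_v$, so
\[
\sum_v|W_v|\ \ge\ \frac{\alpha|J|}{2}\ =\ \frac1{8kB}\sum_v|J_v| .
\]
The lemma follows by averaging.
\end{proof}

\subsection{Sampling a Safe Family}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Take $v$ from Lemma~\ref{lem:decode}, and let $f$ be a uniformly random polynomial
of degree at most two over $\F_{q_v}$. The values $f(0),\dots,f(t-1)$ are uniform
and three-wise independent. We bound the probabilities of three bad events.

\emph{At most $4B$ of the $t$ evaluations lie in $W_v$.}
Let $X$ count the indices $i$ with $f(i)\in W_v$. Since $q_v\le2|J_v|$,
\[
\E X=\frac{t|W_v|}{q_v}\ge\frac{t}{16kB}=8B\ge16 .
\]
Pairwise independence gives $\operatorname{Var}X\le\E X$. By Chebyshev's
inequality,
\[
\Pr[X\le4B]\le\Pr[X\le\E X/2]\le\frac4{\E X}\le\frac14 .
\]

\emph{Two evaluations are equal.}
This has probability at most $t^2/(2q_v)\le1/4$, since $q_v\ge Q\ge2t^2$.

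\emph{Three evaluations lie in $W_v$ and their signatures share a pair.}
By the definition of $W_v$, such a pair is outside $\cL_v$. A single evaluation is
a job of $W_v$ whose signature contains a given pair $\pi$ with probability at
most $p_v(\pi)$. Three-wise independence and Lemma~\ref{lem:list} bound the
probability of this event by
\[
\binom t3\sum_{\pi\notin\cL_v}p_v(\pi)^3
\le\frac{t^3}6\cdot t^{-3}\sum_\pi p_v(\pi)^2\le\frac13 .
\]

The three bounds sum to $5/6$, so some $f$ avoids all three events. For this $f$,
the set $S_{v,f}\cap W_v$ has more than $4B$ jobs, and no three of their
signatures share a pair. Let $F$ consist of any $4B$ of these jobs. The family
$\{(j,s_j):j\in F\}$ is safe at $v$, so the construction created a shared link
with exactly these members. The snapshot contains this link.
\end{proof}

\appendix

\section{An $O(\log m/\log\log m)$ Algorithm for Chains}\label{app:alg}

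The following upper bound uses only known methods. It is the delay-and-merge
algorithm of~\cite{SG20} specialized to chains, combined with the interval-indexed
relaxation of Hall, Schulz, Shmoys and Wein~\cite{HSSW97}. We include the proof
because the guarantee in~\cite{SG20} is stated for general dependency graphs, with
an extra factor $\mu$.

\begin{theorem}
For each of the makespan and the total weighted completion time, chain coflow
scheduling has a randomized polynomial-time algorithm with expected cost
$O(\log m/\log\log m)\cdot\OPT$.
\end{theorem}

\begin{proof}
Write $g=\log m/\log\log m$. By K\H{o}nig's edge-coloring theorem, a collection of
packets with maximum port load $d$ can be split into $d$ matchings in polynomial
time. Applying this to every stage turns job $j$ into a sequence of $D_j$
matchings, and $C_j\ge D_j$ in every schedule. Let $D=\max_jD_j$, and let $K$ be
the maximum total load of a port. Both are lower bounds on the makespan.

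Delay each job by an independent uniform element of $\{0,\dots,K-1\}$, and let it
then use one matching per round. The load of a fixed port in a fixed round is a
sum $Y$ of independent indicators with $\E Y\le1$. For $z=\log m$, this gives
$\E z^Y\le e^{z-1}\le m$. Let $Z$ be the maximum load of the $2m$ ports in this
round. Jensen's inequality gives $z^{\E Z}\le\E z^Z\le2m^2$, so $\E Z\le3g$. By
K\H{o}nig's theorem the round can be carried out in $Z$ slots. The expected
makespan is therefore at most $3g(K+D)$.

For weighted completion time, let $d_{pj}$ be the total load of job $j$ on port
$p$, and let $P$ be the number of packets. Use variables $x_{ji}\ge0$ for
$0\le i\le\lceil\log_2P\rceil$, with $x_{ji}=0$ whenever $2^i<D_j$. Minimize
$\sum_jw_j\sum_i2^ix_{ji}$ subject to
\[
\sum_ix_{ji}=1\quad\text{for all }j,\qquad
\sum_jd_{pj}\sum_{h\le i}x_{jh}\le2^i\quad\text{for all }p,i .
\]
Some optimal schedule has no empty slot before its last packet, and so has length
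at most $P$. Rounding its completion times up to powers of two shows that the LP
value is at most $2\OPT$.

Put job $j$ in batch $i(j)$, the least $i$ with $\sum_{h\le i}x_{jh}\ge1/2$. Then
$2^{i(j)}\le2\sum_i2^ix_{ji}$. Batch $i$ has $K\le2^{i+1}$ and $D\le2^i$. Run the
batches in increasing order, using the makespan algorithm for each. We obtain
$\E C_j\le\sum_{i\le i(j)}9g\,2^i\le18g\,2^{i(j)}$, and the expected cost is at
most $72g\cdot\OPT$.
\end{proof}

\section{Hardness of Scheduling Distributed Algorithms}\label{app:dist}

Consider the following offline form of the problem in~\cite{Gha15}. Each of
several algorithms on a network is given as a set of messages, each with a
directed edge and a round number. A schedule assigns a time step to each message,
with at most one message per directed edge in a step. A message entering a node
must be sent strictly before every message of the same algorithm that leaves this
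node and has a larger round number. The goal is to minimize the last step used.

\begin{theorem}
For some constant $c'>0$, it is NP-hard to approximate the length of the shortest
such schedule within $c'\log N/\log\log N$, even when the network is a star on $N$
nodes.
\end{theorem}

\begin{proof}
Start from the instance of Section~\ref{sec:construction}. Take a star with one
leaf for each link, so that $N=m+1$, and one algorithm for each job. Replace each
packet of stage $s$ by a \emph{request} from the center to the leaf of its link in
round $2s-1$, and a \emph{reply} from that leaf in round $2s$.

Given a coflow schedule, replace a packet in slot $i$ by its request at step
$2i-1$ and its reply at step $2i$. This is a valid schedule of twice the length.
Conversely, in any valid schedule of the messages, a request of stage $s$ precedes
its reply, which precedes every request of stage $s+1$ of the same job. The steps
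of the requests therefore form a coflow schedule. The two optima differ by a
factor of at most two, and Theorem~\ref{thm:gap} with
$B=\lfloor\log n/\log\log n\rfloor$ completes the proof.
\end{proof}

\end{document}
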